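\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}
\title{Erasure thresholds and parallel addressability of quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically good quantum codes store linearly many logical qubits in one block. To compute with them efficiently, one would like to apply a gate to all the pairs of an arbitrary matching of the logical qubits by a physical circuit of bounded depth. Guyot and Jaques, who called this {\em parallel addressability}, ruled it out for qubit permutations and for certain circuits of depth one, when the rate exceeds $1/3$. We rule it out for all Clifford circuits of bounded depth, at every positive rate, on every family of stabilizer codes with a positive erasure threshold. The codes need not be LDPC, and the circuits may have arbitrary connectivity and any number of ancillas. On a good code, almost every matching requires depth $\Omega(\log\log n)$. The same holds for layers of logical CCZ gates implemented by physical CCZ gates.
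\end{abstract}

\section{Introduction}\label{sec:intro}

Quantum codes of constant rate make fault-tolerant computation possible with constant space overhead~\cite{Go}. The price is paid in time; the recent scheme of~\cite{HL}, for example, has logarithmic time overhead. One source of difficulty is that the logical qubits of such a code share their physical qubits, so it is not clear how to act on some of them and not on the others. This is the {\em addressability} problem. It has been solved for one gate at a time: He, Vaikuntanathan, Wills and Zhang~\cite{HVWZ1,HVWZ2} constructed good codes on which a CCZ gate can be applied to any chosen triple of logical qubits by a shallow circuit of physical CCZ gates. But a layer of a general quantum circuit has linearly many gates, in an arbitrary pattern. We study whether a whole layer can be applied at once.

Let us fix the terminology. The Pauli operators on $n$ qubits, up to phase, are indexed by the symplectic space $\F^{2n}$, and we write $\sigma_x$ for the Hermitian operator indexed by $x$. An $[[n,k]]$ {\em stabilizer code} $Q$ has a stabilizer space $S\subseteq S^\perp\subseteq \F^{2n}$. We take it to come with a Clifford encoding isometry $E$, which fixes its $k$ logical qubits. This gives a linear surjection $\lambda:S^\perp\to\F^{2k}$ with kernel $S$, such that
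\begin{equation}\label{eq:enc}
E^\dagger\sigma_xE=\pm\sigma_{\lambda(x)}\ \text{ if }x\in S^\perp,\qquad E^\dagger\sigma_xE=0\ \text{ otherwise.}
\end{equation}
The {\em distance} $d$ is the least number of qubits supporting an element of $S^\perp\setminus S$. A family of codes is {\em good} if $k$ and $d$ are both linear in $n$.

For a set $A$ of physical qubits, let $\cL(A)$ be the image under $\lambda$ of the elements of $S^\perp$ supported on $A$. The erasure of $A$ is correctable exactly when $\cL(A)=0$.

\begin{definition}
Let $0<\delta<1$, and let $A$ contain each qubit independently with probability $\delta$. The {\em erasure loss} of $Q$ is
$$\gamma_\delta(Q)=\frac{\E\dim\cL(A)}{2k}.$$
\end{definition}

The erasure loss is at most the probability that $A$ is not correctable. So it tends to $0$, for some fixed $\delta$, in every family with a positive erasure threshold. If $d\ge2\delta n$, the Chernoff bound gives $\gamma_\delta(Q)\le e^{-\delta n/3}$.

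A {\em circuit of depth $D$} consists of $D$ layers of disjoint two-qubit gates, with one-qubit gates allowed for free. Any two qubits may interact. The circuit acts on $n$ input qubits and any number of ancillas in the state $|0\rangle$. At the end, $n$ designated qubits are kept and the others are discarded. We call it a {\em Clifford circuit} if the product of its gates is a Clifford unitary. Given two $[[n,k]]$ codes $Q$ and $Q'$, the circuit {\em implements} a $k$-qubit unitary $L$ {\em from $Q$ to $Q'$} if it takes the encoding of every state $\psi$ in $Q$ to the encoding of $L\psi$ in $Q'$. The main case is $Q'=Q$.

Let $G$ be a two-qubit gate and $2m\le k$. For $\pi\in\Sym(m)$, the {\em layer} $G_\pi$ applies $G$ to all the pairs $(i,m+\pi(i))$, $1\le i\le m$, of logical qubits. Similarly, if $3m\le k$, the layer $\mathrm{CCZ}_\pi$ applies CCZ to all the triples $(i,m+\pi(i),2m+i)$. Gates between different code blocks are included, since several blocks can be regarded as one code.

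Guyot and Jaques~\cite{GJ} call a gate {\em parallel addressable} by a family of circuits if it can be applied to any set of disjoint tuples by one circuit of the family. They proved that on CSS codes of distance at least $3$ and rate above $1/3$, physical permutations cannot give all logical permutations. They proved a similar statement for layers of CNOT or CZ gates between two blocks, implemented by a single layer of the same gates acting on all physical qubits. They point out that their bounds miss the codes of~\cite{HVWZ1}, whose rate is lower, and they raise the case of Clifford circuits of bounded depth. This leaves the following questions.

\begin{question}[see~\cite{GJ}]\label{q:clifford}
Is there a good family of codes on which CNOT, CZ or SWAP is parallel addressable by Clifford circuits of bounded depth?
\end{question}

\begin{question}[see~\cite{GJ}]\label{q:ccz}
Is there a good family of codes on which CCZ is parallel addressable by bounded depth circuits of CCZ gates?
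\end{question}

Other known obstructions do not answer them. Eastin and Knill~\cite{EK} exclude a universal set of transversal gates, Bravyi and K\"onig~\cite{BK} assume geometric locality, and~\cite{FZLL} concerns product codes. Chakraborty and Gottesman~\cite{CG} exclude certain implementations of the entire logical Clifford group, which has $2^{\Theta(k^2)}$ elements. Krishna and Z\'emor~\cite{KZ} bound the rate of a {\em classical} code with shallow circuits for single targeted CNOT gates. Plain counting fails as well: there are only $m!$ layers, against $n^{\Theta(Dn)}$ Clifford circuits of depth $D$ even without ancillas.

We answer both questions in the negative. For a code $Q$ of length $n$ put
$$\Delta_\delta(Q)=\log_2\min\Big\{(\log n)^{1/3},\ \log\frac1{\gamma_\delta(Q)}\Big\}.$$
For a suitable fixed $\delta$, this tends to infinity in any family with a positive erasure threshold, and it equals $\frac13\log_2\log n$ for all long codes in a good family.

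\begin{thm}\label{thm:main}
For all $R,\delta\in(0,1)$ there is a constant $C$ with the following property. Let $Q,Q'$ be $[[n,k]]$ stabilizer codes with $k\ge Rn$, and let $m=\lfloor k/2\rfloor$. Let $G$ be a two-qubit Clifford gate which is not a product of one-qubit gates. If $D\le\Delta_\delta(Q)-C$, then at most a fraction $2^{-m}$ of the layers $G_\pi$ can be implemented from $Q$ to $Q'$ by Clifford circuits of depth $D$.
\end{thm}

A unitary is in the {\em third level} of the Clifford hierarchy if it conjugates Pauli operators to Clifford operators. Any circuit of CCZ, controlled-$S$ and $T$ gates, preceded and followed by Clifford gates, is of this kind.

\begin{thm}\label{thm:ccz}
For all $R,\delta\in(0,1)$ there is a constant $C$ with the following property. Let $Q$ be an $[[n,k]]$ stabilizer code with $k\ge Rn$, and let $m=\lfloor k/3\rfloor$. If $D\le\frac12\Delta_\delta(Q)-C$, then at most a fraction $2^{-m}$ of the layers $\mathrm{CCZ}_\pi$ can be implemented on $Q$ by circuits of depth $D$ which lie in the third level and return their ancillas to $|0\rangle$.
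\end{thm}

Both the rate and the protection are needed. Unencoded qubits have parallel addressable CNOT gates, and so does a collection of identical CSS blocks with one logical qubit each.

Among codes of constant rate with $\gamma_\delta\le1/n$, the order $\log\log n$ is best possible. Indeed, take $n/b$ copies of a good CSS code~\cite{CS} of length $b$, where $b$ is a large multiple of $\log n$. Each block can be encoded and unencoded in depth $O(\log b)$ with ancillas~\cite{MN}. So every layer can be implemented in depth $O(\log\log n)$, although not fault-tolerantly.

For LDPC codes we can say more.

\begin{thm}\label{thm:ldpc}
Let $Q$ be an $[[n,k]]$ code of distance $d$ with stabilizer generators of weight at most $w$, each qubit lying in at most $w$ of them. Suppose $w2^D<d$. Then, up to Pauli operators and phases, Clifford circuits of depth $D$ implement at most
$$\big(30\,w^8\,n^{2/d}\big)^{2^Dn}$$
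logical Clifford gates on $Q$. Consequently, if $w$ and $D$ are fixed and the rate is bounded below, almost every layer $G_\pi$ of Theorem~\ref{thm:main} requires a product of $\Omega(\min\{d,\log n\})$ such logical gates.
\end{thm}

Our results do not cover circuits of completely arbitrary gates, or protocols which use measurements followed by global classical processing, such as code surgery. We also do not know whether $\log\log n$ is the true order for codes of linear distance.

The proof is linear algebra. In Section~\ref{sec:cocycles} we replace a circuit by a sparse word in a linear code of length $4n^2$. In Section~\ref{sec:short} we state the main tool, a structure theorem for arbitrary binary linear codes: after a small enlargement of the code, the words supported in a sparse random set are nearly all generated by short words. Section~\ref{sec:main} shows that short words carry few logical gates, and deduces the main theorem. The structure theorem is proved in Section~\ref{sec:shortproof}, and Theorem~\ref{thm:ldpc} in Section~\ref{sec:ldpc}. Logarithms are natural unless a base is shown.

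\section{Logical gates as cocycles}\label{sec:cocycles}

Fix $[[n,k]]$ codes $Q$ and $Q'$, with data $S,E,\lambda$ and $S',E',\lambda'$. Let $\Omega$ be the set of positions in a $2n\times2n$ matrix, and let $N=|\Omega|=4n^2$. We regard binary matrices as words in $\F^\Omega$. The {\em weight} of a word is its number of nonzero entries.

\begin{definition}
A matrix $M\in\F^\Omega$ is a {\em cocycle} if $M(S'^\perp)\subseteq S^\perp$ and $M(S')\subseteq S$. Its {\em class} is the matrix $\rho(M)\in\Mat_{2k}(\F)$ defined by
$$\rho(M)\lambda'(y)=\lambda(My),\qquad y\in S'^\perp.$$
We denote by $\cZ$ the space of cocycles, and by $\cB$ the kernel of the linear map $\rho$.
\end{definition}

For a Clifford unitary $L$ on $k$ qubits, define $\hat L\in\Mat_{2k}(\F)$ by $L^\dagger\sigma_vL=\pm\sigma_{\hat Lv}$.

\begin{proposition}\label{prop:cocycle}
The following hold.
\begin{enumerate}
\item If a Clifford circuit of depth $D$ implements a Clifford unitary $L$ from $Q$ to $Q'$, then $\hat L$ is the class of a cocycle of weight at most $2^{D+2}n$.
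\item Let $A$ be a set of qubits of $Q$. The classes of the cocycles supported in the rows belonging to $A$ form a space of dimension at most $2k\dim\cL(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the unitary of the circuit. For a Pauli operator $\sigma_y$ on the output qubits we have $U^\dagger(\sigma_y\otimes I)U=\pm\sigma_{My}\otimes\sigma_{M_0y}$, where $M$ and $M_0$ are linear and the second factor acts on the ancillas. An output qubit depends on at most $2^D$ input qubits. Hence each of the $2n$ columns of $M$ has at most $2^{D+1}$ nonzero entries.

Let $y\in S'^\perp$. Computing the expectation of $\sigma_y$ in the output state in two ways gives
$$\langle0|\sigma_{M_0y}|0\rangle\,E^\dagger\sigma_{My}E=\pm L^\dagger\sigma_{\lambda'(y)}L=\pm\sigma_{\hat L\lambda'(y)}.$$
By~(\ref{eq:enc}), $My\in S^\perp$ and $\lambda(My)=\hat L\lambda'(y)$. In particular $My\in S$ when $y\in S'$. This proves (1).

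For (2), every column of such a class lies in $\cL(A)$.
\end{proof}

Write $P_\pi\in\Mat_m(\F)$ for the permutation matrix of $\pi$.

\begin{definition}
A family $(L_\pi)_{\pi\in\Sym(m)}$ of Clifford unitaries on $k\ge m$ qubits is a {\em matching family} if there is a linear map $\varphi:\Mat_{2k}(\F)\to\Mat_m(\F)$ with $\varphi(\hat L_\pi)=P_\pi$ for all $\pi$.
\end{definition}

The layers $G_\pi$ of Theorem~\ref{thm:main} form a matching family. Indeed, $G$ is not a product, so $\hat G$ has a nonzero entry outside its two diagonal $2\times2$ blocks. The corresponding $m\times m$ submatrix of $\hat G_\pi$ is $P_\pi$ or its transpose.

We will prove the following general form of the main theorem.

\begin{thm}\label{thm:general}
For all $R,\delta\in(0,1)$ there is $c>0$ with the following property. Let $(L_\pi)$ be a matching family with $m\ge Rn$, and let
$$1\le\ell\le c\cdot2^{\Delta_\delta(Q)}.$$
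Then the fraction of $\pi\in\Sym(m)$ for which $\hat L_\pi$ is the class of a cocycle of weight at most $\ell n$ is at most $2^{-\ell m}$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ccz}]
We may assume $m\ge1$, so $m\ge Rn/5$ in both cases. Theorem~\ref{thm:main} follows from Proposition~\ref{prop:cocycle} and Theorem~\ref{thm:general}, with $R/5$ in place of $R$ and $\ell=2^{D+2}$.

For Theorem~\ref{thm:ccz}, let $U$ implement $\mathrm{CCZ}_\pi$. Since the ancillas are restored, $U^\dagger$ implements the inverse gate. Let $\sigma$ be a physical Pauli operator which flips the logical qubits $2m+1,\dots,3m$. Then $\sigma U\sigma U^\dagger$ is a Clifford circuit of depth $2D$. It implements $\mathrm{CZ}_\pi$, because $xy(z+1)+xyz=xy$ over $\F$. Now take $\ell=2^{2D+2}$.
\end{proof}

{\bf Remark.} Suppose $\Delta_\delta(Q)\to\infty$. Taking $\ell$ as large as Theorem~\ref{thm:general} allows, we see that only a fraction $2^{-\omega(n)}$ of the layers have circuits of bounded depth. So parallel addressability remains impossible if the input code, the output code and their logical bases may be chosen, depending on $\pi$, from a list of $2^{O(n)}$ possibilities satisfying the hypotheses uniformly.

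\section{Short words in random sets}\label{sec:short}

In this section $\Omega$ is any set of $N$ elements. A {\em $p$-random} subset contains each element independently with probability $p$, and $\mu_p$ denotes its law. For $X\subseteq\Omega$ we write $\F^X$ for the space of words supported in $X$. For a subspace $T\subseteq\F^\Omega$ we put $T_X=T\cap\F^X$.

If $T$ is defined by sparse checks and $p$ is small, then a $p$-random set $X$ breaks into small clusters, and $T_X$ is mostly generated by short words. For a general code this is false. A code of large distance and very high rate has no short words at all, while $T_X$ has dimension close to $|X|$. But such a code has small codimension in $\F^\Omega$, which is generated by short words. The next theorem says that a small enlargement always suffices.

\begin{thm}\label{thm:short}
Let $j\ge1$ be an integer and $0<\epsilon<1$. Put
$$r=8j,\qquad z=2^{-r-3}\epsilon,\qquad p=(z/r)^{5r}.$$
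Every subspace $\cZ\subseteq\F^\Omega$ is contained in a subspace $T$ with the following two properties.
\begin{enumerate}
\item $\dim T-\dim\cZ\le\epsilon N$.
\item Let $T^{\sh}$ be the span of the words of $T$ of weight at most $r+1$. For a $p$-random set $X$,
$$\E\big[\dim T_X-\dim (T^{\sh})_X\big]\le p^jN.$$
\end{enumerate}
\end{thm}

Two features will be essential. The error in (2) is an arbitrarily high power of $p$, whereas the trivial bound is $pN$. Also, the length $r+1$ of the short words does not depend on $\epsilon$. The proof is given in Section~\ref{sec:shortproof}. We first use the theorem to prove Theorem~\ref{thm:general}.

\section{Proof of the main theorem}\label{sec:main}

We keep the notation of Theorem~\ref{thm:general} and write $\gamma=\gamma_\delta(Q)$. Put
$$j=\lceil2\ell/R\rceil+2,\qquad r=8j,\qquad \epsilon=10^{-4}R^2\delta^{r+1}4^{-\ell}.$$
Apply Theorem~\ref{thm:short} to the space $\cZ$ of cocycles, obtaining $p\le\epsilon$, $T$ and $T^{\sh}$. We have $\log(1/\epsilon)=O(\ell)$ and $j\log(1/p)=O(\ell^3)$, with constants depending only on $R$ and $\delta$. So, if $c$ is small enough,
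\begin{equation}\label{eq:range}
\gamma\le\epsilon\qquad\text{and}\qquad p^j\ge n^{-1/4}.
\end{equation}

The idea is to count in two ways. A cocycle of weight at most $\ell n$ is supported in a $p$-random set with probability at least $p^{\ell n}$. On the other hand, we will see that the cocycles supported in such a set give only about a fraction $p^{jm/2}$ of the permutations, apart from a small fixed exceptional set.

We begin with the only place where the erasure loss is used. Let
$$W=\varphi\rho(\cZ\cap T^{\sh})\subseteq\Mat_m(\F).$$

\begin{lemma}\label{lem:W}
$\dim W\le\alpha m^2$, where $\alpha=8\cdot10^{-4}\cdot4^{-\ell}$.
\end{lemma}

\begin{proof}
Choose words $g_1,\dots,g_s\in T$ of weight at most $r+1$ which form a basis of $T^{\sh}$ modulo $\cB\cap T^{\sh}$. Then $\dim W\le s$.

Let $A$ be a $\delta$-random set of qubits of $Q$. Let $V_A$ be the span of those $g_i$ which are supported in the rows belonging to $A$. Each $g_i$ involves the rows of at most $r+1$ qubits, so
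$$\E\dim V_A\ge\delta^{r+1}s.$$
Since $V_A\subseteq T$, the subspace $V_A\cap\cZ$ has codimension at most $\epsilon N$ in $V_A$. Since $V_A\cap\cB=0$, the map $\rho$ is injective on this subspace. Proposition~\ref{prop:cocycle}(2) now gives
$$\dim V_A\le\epsilon N+2k\dim\cL(A).$$
Taking expectations, $\delta^{r+1}s\le\epsilon N+4k^2\gamma\le2\epsilon N$. The lemma follows from $N\le4m^2/R^2$.
\end{proof}

Fix a set $I$ of $\dim W$ positions in an $m\times m$ matrix such that restriction to $I$ is injective on $W$.

\begin{definition}
A permutation $\pi$ is {\em thick} if at least $m/2$ of the nonzero entries of $P_\pi$ lie in $I$, and {\em thin} otherwise.
\end{definition}

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item The fraction of thick permutations is at most $(2^{-\ell}/4)^m$.
\item Let $1/m\le\beta\le1$, and let $W'\supseteq W$ be a subspace of $\Mat_m(\F)$ with $\dim W'-\dim W\le\beta m^2$. Then there are at most $(60\sqrt\beta)^m\,m!$ thin permutations $\pi$ with $P_\pi\in W'$.
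\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil m/2\rceil$. A random permutation matrix is nonzero at $s$ given positions with probability at most $(m-s)!/m!\le(e/m)^s$. So the fraction of thick permutations is at most
$$\Big(\frac{e|I|}{s}\Big)^s\Big(\frac em\Big)^s\le(2e^2\alpha)^s.$$
Since $2e^2\alpha\le4^{-\ell}/16$, this proves (1).

For (2), add to $I$ a disjoint set $I'$ of at most $\beta m^2$ positions so that restriction to $I\cup I'$ is injective on $W'$. A matrix $P_\pi\in W'$ is then determined by its nonzero positions in $I\cup I'$. If $\pi$ is thin, there are $a<m/2$ of these in $I$ and $b\le m-a$ in $I'$. As $\beta m^2\ge m$, the quantity $(\beta m^2)^b/b!$ is nondecreasing for $b\le m$. So for given $a,b$ the number of possibilities is at most
$$\frac{m^{2a}}{a!}\cdot\frac{(\beta m^2)^{m-a}}{(m-a)!}\le\frac{2^m\,m^{2m}\,\beta^{m/2}}{m!}\le(2e^2\sqrt\beta)^m\,m!.$$
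There are at most $(m+1)^2\le4^m$ pairs $(a,b)$, and $8e^2<60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X\subseteq\Omega$ be $p$-random, and put $f(X)=\dim T_X-\dim(T^{\sh})_X$. The quotient $\cZ_X/(\cZ_X\cap T^{\sh})$ embeds in $T_X/(T^{\sh})_X$. Hence the space
$$W(X)=W+\varphi\rho(\cZ_X)$$
satisfies $\dim W(X)-\dim W\le f(X)$.

Adding one element to $X$ raises each of $\dim T_X$ and $\dim(T^{\sh})_X$ by $0$ or $1$, so it changes $f$ by at most $1$. For such a function of $N$ independent bits, McDiarmid's inequality~\cite{Mc} states that $\Pr[f\ge\E f+t]\le e^{-2t^2/N}$. By Theorem~\ref{thm:short} and~(\ref{eq:range}),
$$\Pr\big[f(X)\ge2p^jN\big]\le\exp(-2p^{2j}N)\le\exp(-8n^{3/2}).$$
Put $\beta=2p^jN/m^2$. Then $1/m\le\beta\le8p^j/R^2\le1$.

Let $\mathcal P$ be the set of thin $\pi$ for which $\hat L_\pi$ is the class of a cocycle $M_\pi$ of weight at most $\ell n$. With probability at least $p^{\ell n}$ the word $M_\pi$ is supported in $X$, and then $P_\pi=\varphi\rho(M_\pi)\in W(X)$. Bounding the expected number of thin permutations in $W(X)$ by Lemma~\ref{lem:count}(2), we get
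$$\frac{|\mathcal P|}{m!}\le p^{-\ell n}(60\sqrt\beta)^m+p^{-\ell n}\exp(-8n^{3/2}).$$
Since $n\le m/R$ and $j/2-\ell/R\ge1$, the first term is at most
$$\big(170\,p^{\,j/2-\ell/R}/R\big)^m\le(170\,p/R)^m\le(2^{-\ell}/4)^m.$$
For the second term, $\ell\le j$ and~(\ref{eq:range}) give $p^{-\ell n}\le n^{n/4}\le\exp(n^{3/2})$. Also $4^\ell\le1/p\le n^{1/4}$, so $\ell\le\sqrt n$. Thus the second term is at most $\exp(-7n^{3/2})\le(2^{-\ell}/4)^m$.

Together with the thick permutations, the total fraction is at most $3(2^{-\ell}/4)^m\le2^{-\ell m}$.
\end{proof}

\section{Short words in random sets -- the proof}\label{sec:shortproof}

It remains to prove Theorem~\ref{thm:short}. We keep its parameters $j,\epsilon,r,z,p$.

We first enlarge $\cZ$, one vector at a time, until no further vector helps much. This is the same kind of greedy argument as the passage to a locally minimal cochain in~\cite{KKL}, applied here to subspaces.

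\begin{lemma}\label{lem:greedy}
Let $Y\subseteq\Omega$ be $2z$-random. There is a subspace $T\supseteq\cZ$ with $\dim T-\dim\cZ\le\epsilon N$ such that
$$\Pr\big[v\in T+\F^Y\big]<2^{-r-2}\qquad\text{for every }v\notin T.$$
\end{lemma}

\begin{proof}
Start with $T=\cZ$. As long as some $v\notin T$ violates the inequality, replace $T$ by $T+\langle v\rangle$. This raises $\dim T_Y$ by one when $v\in T+\F^Y$, and leaves it unchanged otherwise. So each step raises $\E\dim T_Y$ by at least $2^{-r-2}$. But $\E\dim T_Y\le\E|Y|=2zN$ at all times. Hence there are at most $2^{r+3}zN=\epsilon N$ steps.
\end{proof}

The next lemma involves no linear algebra. It says that if a family of sets has probability polynomial in $p$, then a few fixed elements make it likely that a somewhat denser random set contains a member. Statements of this type go back to Bourgain's appendix to~\cite{Fr}; for small probabilities see~\cite{KLLM}. We give a direct proof of the version we need. It combines a sequential entropy coupling, as in~\cite{Ma}, with the choice of a core outside of which a family is spread, as in~\cite{ALWZ}.

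\begin{lemma}\label{lem:boost}
Let $\cE$ be a family of subsets of a finite set with $\mu_p(\cE)\ge p^j$. There is a set $J$ of size at most $r$, contained in some member of $\cE$, such that for a $2z$-random set $Y$,
$$\Pr\big[J\cup Y\text{ contains a member of }\cE\big]\ge\tfrac14.$$
\end{lemma}

\begin{proof}
{\em Step 1: a coupling.} Let $X$ have the law $\mu_p$ conditioned on $\cE$. Order the ground set, and let $\theta_i$ be the conditional probability that $i\in X$ given the part of $X$ preceding $i$. We generate $X$ from independent uniform variables $u_i\in[0,1]$, by putting $i$ in $X$ when $u_i\le\theta_i$. Define
$$X^*=\{i:u_i\le\sqrt p\},\qquad H=\{i\in X:\theta_i>\sqrt p\}.$$
Then $X^*$ is $\sqrt p$-random, and $H\subseteq X\subseteq X^*\cup H$.

The chain rule for relative entropy gives
$$\sum_i\E\Big[\theta_i\log\frac{\theta_i}p+(1-\theta_i)\log\frac{1-\theta_i}{1-p}\Big]=\log\frac1{\mu_p(\cE)}\le j\log\frac1p.$$
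The expression in brackets is nonnegative, and is at least $\theta_i(\log(\theta_i/p)-1)$. Since $\log(1/p)\ge4$, it is at least $\frac14\theta_i\log(1/p)$ whenever $\theta_i>\sqrt p$. It follows that $\E|H|\le4j$, and so $\Pr[|H|\le r]\ge\frac12$.

{\em Step 2: the set $J$.} Let $\xi=z/r$, and choose $J$ maximizing
$$\xi^{-|J|}\Pr\big[J\subseteq H,\ |H|\le r\big].$$
Let $\cG$ be the event in brackets, and $g$ its probability. Comparison with the empty set shows that $g\ge\frac12\xi^{|J|}>0$. Hence $|J|\le r$, $g\ge\frac12\xi^r$, and $J$ is contained in a member of $\cE$. Put $K=H\setminus J$. By maximality,
\begin{equation}\label{eq:spread}
\Pr[F\subseteq K\mid\cG]\le\xi^{|F|}\qquad\text{for every set }F.
\end{equation}

{\em Step 3: covering $K$.} Let $t=\lceil2(r/z^2)^r\rceil$, so that $tgz^r\ge1$. Take $t$ independent copies $(X_s,X_s^*,K_s,\cG_s)$ of the construction, and an independent $z$-random set $Y_0$. Consider
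$$\Xi=\sum_{s=1}^t\mathbf 1_{\cG_s}\,\mathbf 1[K_s\subseteq Y_0]\,z^{-|K_s|}.$$
Then $\E\,\Xi=tg$. The diagonal terms of $\E\,\Xi^2$ add up to at most $tgz^{-r}\le t^2g^2$. By~(\ref{eq:spread}), the term of a pair $s\ne s'$ is
$$g^2\,\E\big[z^{-|K_s\cap K_{s'}|}\bigm|\cG_s,\cG_{s'}\big]\le g^2\,\E\Big[\sum_{F\subseteq K_s}(\xi/z)^{|F|}\Bigm|\cG_s\Big]\le g^2\Big(1+\frac1r\Big)^r\le e\,g^2.$$
By Cauchy--Schwarz, $\Pr[\Xi>0]\ge1/(1+e)>\frac14$.

If $\Xi>0$, then some $X_s\in\cE$ is contained in $J\cup Y_0\cup X_1^*\cup\dots\cup X_t^*$. The set $Y_0\cup X_1^*\cup\dots\cup X_t^*$ is $q$-random for some $q\le z+t\sqrt p$. Finally,
$$t\sqrt p\le3(r/z)^{2r}(z/r)^{5r/2}=3(z/r)^{r/2}\le z.$$
So $q\le2z$, and the lemma follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $T$ from Lemma~\ref{lem:greedy}, so that (1) holds. Order $\Omega$. For $a\in\Omega$, let $e_a$ be its unit vector and $\Omega_a$ the set of elements preceding it. Let $\cE_a$ be the family of sets $X\subseteq\Omega_a$ such that
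$$e_a\in T+\F^X,\qquad\text{but}\qquad e_a\notin T+\F^J\ \text{ for all }J\subseteq X\text{ with }|J|\le r.$$

We claim that $\mu_p(\cE_a)<p^j$. Otherwise, let $J$ be given by Lemma~\ref{lem:boost}, and let $Y\subseteq\Omega$ be $2z$-random. With probability at least $\frac14$ there is $u\in\F^J$ with $e_a+u\in T+\F^Y$. There are at most $2^r$ vectors $u$, so one of them works with probability at least $2^{-r-2}$. By Lemma~\ref{lem:greedy}, this $u$ satisfies $e_a+u\in T$. But $J$ has size at most $r$ and lies in a member of $\cE_a$, so this contradicts the definition of $\cE_a$.

The dimension of a subspace of $\F^\Omega$ is the number of elements which occur as the last nonzero coordinate of one of its words. Suppose $a$ occurs in this way for $T_X$, and $X\cap\Omega_a\notin\cE_a$. Then $a$ is the last nonzero coordinate of a word of $T_X$ of weight at most $r+1$, and this word lies in $(T^{\sh})_X$. Therefore
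$$\dim T_X-\dim(T^{\sh})_X\le\#\{a:X\cap\Omega_a\in\cE_a\}.$$
Taking expectations proves (2).
\end{proof}

\section{The LDPC case}\label{sec:ldpc}

When the checks are sparse, a cocycle splits into connected clusters and no enlargement is needed. We count the clusters as in the threshold argument of Kovalev and Pryadko~\cite{KP}, working with pairs of qubits in place of qubits.

\begin{proof}[Proof of Theorem~\ref{thm:ldpc}]
Let $M$ be the cocycle of a circuit of depth $D$, as in Proposition~\ref{prop:cocycle}, with $Q'=Q$. View it as an $n\times n$ array of $2\times2$ blocks. Every row and every column of this array has at most $2^D$ nonzero blocks.

Call two qubits {\em near} if they are equal or lie in a common generator. Each qubit is near at most $w^2$ qubits. Join the positions $(a,b)$ and $(a',b')$ if $a$ is near $a'$ and $b$ is near $b'$. This graph has degree at most $w^4$. Write $M=\sum_iM_i$, according to the connected components of the set of nonzero blocks.

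We claim that every $M_i$ is a cocycle. Let $s$ be a generator. Any two qubits in the support of $s$ are near, so no generator meets the supports of both $M_is$ and $M_{i'}s$ for $i\ne i'$. Since $Ms\in S$ commutes with all generators, so does each $M_is$. As $M_is$ is supported on at most $w2^D<d$ qubits, it lies in $S$. Thus $M_i(S)\subseteq S$.

The condition $M(S^\perp)\subseteq S^\perp$ is equivalent to $M^*(S)\subseteq S$, where $M^*$ is the symplectic adjoint. The block support of $M^*$ is the transpose of that of $M$. So the same argument gives $M_i^*(S)\subseteq S$, and the claim follows.

If $M_i$ has fewer than $d$ nonzero blocks, its image is supported on fewer than $d$ qubits, so $\rho(M_i)=0$. Hence $\rho(M)$ is determined by the components with at least $d$ blocks. Put $h=2^Dn$. There are at most $h/d$ such components, with at most $h$ blocks in total. They are specified by the following data:
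\begin{itemize}
\item their sizes, in at most $2^h$ ways;
\item one position in each, in at most $n^{2h/d}$ ways;
\item a walk around a spanning tree of each, in at most $w^{8h}$ ways;
\item the nonzero blocks themselves, in at most $15^h$ ways.
\end{itemize}
This gives the stated bound.

For fixed $w$ and $D$, products of at most $t$ such gates therefore have at most $\exp\big(O(tn(1+\frac{\log n}d))\big)$ different classes. The layers $G_\pi$ have $m!=\exp(\Omega(n\log n))$ different classes, which proves the last assertion.
\end{proof}

\end{document}
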